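\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\begin{document}
\title[]{A short proof of the index formula for Steklov eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battaglia, Pistoia and Provenzano showed that, for a generic metric on a compact manifold $M$ with boundary, the indexes of the critical points of a non-constant Steklov eigenfunction $u$ add up to $\chi(M)-\chi(\{u<0\}\cap\partial M)$. We give a short, self-contained proof, which includes all the generic properties on which the formula depends. We perturb the eigenfunction first, and then write down a metric for which the new function is an eigenfunction with the same eigenvalue. No infinite-dimensional transversality, variation of the Dirichlet-to-Neumann map or Runge approximation is needed.
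\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $M$ is a compact, connected, smooth manifold of dimension $n$, with boundary $\partial M\neq\emptyset$ and interior $\mathring M$. Given a Riemannian metric $g$ on $M$, with outer unit normal $\nu$, the Steklov problem reads
\begin{equation}\label{Steklov}
\begin{cases}
\Delta u=0 & \text{in } M,\\
\partial_\nu u=\sigma u & \text{on }\partial M.
\end{cases}
\end{equation}
We list its eigenvalues with multiplicity,
$$
0=\sigma_1(g)<\sigma_2(g)\leq\sigma_3(g)\leq\cdots\nearrow+\infty,
$$
and refer to \cite{CGGS} for background. The set $G$ of smooth metrics on $M$, with the $C^\infty$ topology, is a Baire space. A property is \emph{generic} if it holds on a residual, and therefore dense, subset of $G$.

\medskip

Critical points of Steklov eigenfunctions were studied on planar domains in \cite{AM}. In arbitrary dimension, the main theorem of Battaglia, Pistoia and Provenzano \cite[Theorem 3.1]{BPP} says that, generically, every non-constant eigenfunction satisfies
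\begin{equation}\label{main1}
\sum_{\{x\in M:\nabla u(x)=0\}}\ind_x\nabla u=\chi(M)-\sum_{\{\xi\in\partial M:\bar\nabla u(\xi)=0,\ u(\xi)<0\}}\ind_\xi\bar\nabla u
\end{equation}
and
\begin{equation}\label{main2}
\sum_{\{x\in M:\nabla u(x)=0\}}\ind_x\nabla u=\chi(M)-\chi(\mathscr P),\qquad \mathscr P:=\{\xi\in\partial M:u(\xi)<0\},
\end{equation}
where $\bar\nabla$ is the gradient along $\partial M$ and $\chi$ is the Euler characteristic.

The topological part of this theorem, obtained in \cite{BPP} by doubling $M$, is a case of a formula of Morse \cite{Morse}. The substantial part is that the critical points are generically isolated and do not lie on $\partial M$. For the behavior on the boundary, \cite{BPP} quotes the theorems of Wang \cite{Wang}. For the interior, it combines Uhlenbeck's transversality method on Banach manifolds \cite{U}, Wang's results on the variation of the Dirichlet-to-Neumann map, and a Runge-type approximation proved in Sobolev spaces of negative order. We are not aware of another proof.

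\medskip

Here we obtain the interior and the boundary properties together, and we use no result of \cite{BPP,U,Wang}. Let $u$ be an eigenfunction with eigenvalue $\sigma$, and let $w$ solve the linear problem
\begin{equation}\label{adm}
\begin{cases}
\Delta w=\dive X & \text{in } M,\\
\partial_\nu w=\sigma w & \text{on }\partial M,
\end{cases}
\end{equation}
where the vector field $X$ vanishes near $\partial M$ and near the critical points of $u$. If $w$ and $X$ are small, then $u+w$ is \emph{exactly} an eigenfunction, with the same eigenvalue, of a nearby metric given by a pointwise algebraic formula. Since the critical set of $u$ has codimension two, the restriction on $X$ is invisible in $L^p$. It follows that, for simple $\sigma$, the gradients of the functions $w$ fill every tangent space, also at boundary points. We then conclude with Sard's theorem in $\mathbb R^N$, as in the textbook proof that Morse functions exist \cite[Chapter 1, \S7]{GP}. The same algebraic formula splits multiple eigenvalues.

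\medskip

Several of these ideas have precedents. Constructing a metric from a prescribed differential and a prescribed divergence-free flux goes back to Calabi \cite{Calabi}. Localized variations of the metric are used in \cite[Appendix]{LMP} to show that harmonic $1$-forms are generically Morse. Proving openness and density for one eigenvalue at a time is the scheme of Albert \cite{Albert}. The closest recent work is \cite{ADLT}, where deformations of Laplace eigenfunctions on closed manifolds are realized by changing the metric, and where a divergence equation also appears away from the critical points. That paper relies on the Nash--Moser theorem, and takes the generic Morse property from \cite{U} as an input.

\medskip

Section \ref{S0} contains a brief proof of Morse's formula. In Section \ref{S1} we state the main theorem and reduce it to a genericity statement, which is proved in Section \ref{S2}. We assume from now on that $n\geq2$. If $n=1$, a non-constant eigenfunction is affine and vanishes at the midpoint of the interval $M$, so \eqref{main1} and \eqref{main2} both read $0=1-1$ (the index in dimension zero being $1$).

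\section{A formula for the critical points of smooth functions}\label{S0}

We write $\langle\cdot,\cdot\rangle$, $\nabla$, $\dive$ and $\Delta=\dive\nabla$ for the scalar product and the operators of the metric $g$. The index $\ind_xV$ of a vector field at an isolated zero $x$ is the degree of $V/|V|$ on a small coordinate sphere around $x$. The following identity is due to Morse \cite{Morse}; for harmonic functions it is \cite[Theorem 2.1]{BPP}.

\begin{theorem}\label{T_0}
Let $u\in C^\infty(M)$ and $h=u|_{\partial M}$. Suppose that $\nabla u$ has no zeros on $\partial M$, and that the critical points of $u$ and of $h$ are isolated. Then
\begin{equation}\label{E0}
\sum_{\{x\in M:\nabla u(x)=0\}}\ind_x\nabla u=\chi(M)-\sum_{\{\xi\in\partial M:\bar\nabla h(\xi)=0,\ \partial_\nu u(\xi)<0\}}\ind_\xi\bar\nabla h.
\end{equation}
\end{theorem}

We recall the Poincar\'e--Hopf Theorem \cite[\S6]{Milnor}, which does not require orientability.

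\begin{theorem}[Poincar\'e--Hopf]\label{PH}
If a smooth vector field on a compact manifold has isolated zeros and points outward along the (possibly empty) boundary, then the sum of its indexes is the Euler characteristic of the manifold.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{T_0}]
We use the standard device of extending the field to an exterior collar (compare \cite{Jubin}). Set $b=\partial_\nu u$, fix $T>\max|b|$, and attach $\partial M\times[0,T]$ to $M$ along $\partial M\times\{0\}$, so that $\partial_t=\nu$ there. This does not change the Euler characteristic. Extend $\nabla u$ continuously by
$$
V(\xi,t)=\bar\nabla h(\xi)+(b(\xi)+t)\,\partial_t .
$$
The extended field points outward at $t=T$. It has no zeros at $t=0$, so it can be smoothed there without creating any. Its zeros in the collar are the points $(\xi_0,-b(\xi_0))$ with $\bar\nabla h(\xi_0)=0$ and $b(\xi_0)<0$. Near such a point, deforming $b$ linearly to the constant $b(\xi_0)$ creates no other zero, and turns $V$ into the product of $\bar\nabla h$ and a one-dimensional field of index $1$. Hence the index of $V$ there is $\ind_{\xi_0}\bar\nabla h$, and Theorem \ref{PH} gives \eqref{E0}.
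\end{proof}

\section{The generic formula for Steklov eigenfunctions}\label{S1}

We now come to the main theorem of \cite{BPP}.

\begin{theorem}\label{T_main}
There is a residual set of metrics in $G$ for which every non-constant Steklov eigenfunction satisfies \eqref{main1} and \eqref{main2}.
\end{theorem}

The generic eigenfunctions will have the following property.

\begin{definition}\label{regular}
A function $u\in C^\infty(M)$ is \emph{regular} if
\begin{enumerate}[i)]
\item $u$ is a Morse function in $\mathring M$;
\item $u|_{\partial M}$ is a Morse function on $\partial M$;
\item $\nabla u$ has no zeros on $\partial M$.
\end{enumerate}
\end{definition}

These conditions do not depend on the metric. Since $M$ is compact, the regular functions form an open set for the $C^2$ norm.

\begin{proof}[\bf Proof of Theorem \ref{T_main}]
By Theorem \ref{T_gen} below, for a residual set of metrics every non-constant eigenfunction $u$ is regular, so Theorem \ref{T_0} applies to it. As $\partial_\nu u=\sigma u$ with $\sigma>0$, formula \eqref{E0} is \eqref{main1}.

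At a boundary zero of $u$ we have $\partial_\nu u=0$, hence $\bar\nabla u\neq0$ by $iii)$. Thus $\{\xi\in\partial M:u(\xi)\leq0\}$ is a compact manifold, along whose boundary $\bar\nabla u$ points outward. It is homotopy equivalent to its interior $\mathscr P$. By Theorem \ref{PH} the last sum in \eqref{main1} equals $\chi(\mathscr P)$, which is \eqref{main2}.
\end{proof}

\section{Generic properties of Steklov eigenfunctions}\label{S2}

It remains to prove the following result. Simplicity and the boundary properties were first obtained in \cite{Wang}, and the interior Morse property in \cite{BPP}.

\begin{theorem}\label{T_gen}
For every $k\geq2$, the set
$$
G_k:=\{g\in G:\sigma_k(g)\text{ is simple and its eigenfunctions are regular}\}
$$
is open and dense in $G$. In particular, for $g$ in the residual set $\bigcap_{k\geq 2}G_k$, all non-constant Steklov eigenfunctions are regular.
\end{theorem}

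We shall use four classical facts.

\begin{enumerate}[(A)]
\item \emph{Continuity of the spectrum.} Each $\sigma_k$ is continuous on $G$. If $g_j\to g$ and $z_j$ is an eigenfunction for $\sigma_k(g_j)$, normalized in $L^2(\partial M,g_j)$, then a subsequence of $z_j$ converges in $C^2(M)$ to a normalized eigenfunction for $\sigma_k(g)$. (Continuity follows from the min-max principle. The $z_j$ are then bounded in $H^1$, hence in every $H^m$ by elliptic estimates.)

\item \emph{Fredholm alternative and $L^p$ estimate} \cite{ADN}. Let $\sigma$ be a simple eigenvalue of \eqref{Steklov} with eigenfunction $u$, and let $n<p<\infty$. For every $f\in C^\infty(M)$ with $\int_Mfu=0$ there is $r\in C^\infty(M)$ with $\Delta r=f$ in $M$, $\partial_\nu r=\sigma r$ on $\partial M$, and
$$
\|r\|_{C^1(M)}\leq C\|r\|_{W^{2,p}(M)}\leq C'\|f\|_{L^p(M)},
$$
where the constants do not depend on $f$.

\item \emph{Unique continuation} \cite{Aronszajn}. A harmonic function on $M$ which vanishes to infinite order at an interior point is identically zero.

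\item \emph{Sard's theorem with parameters} \cite[Chapter 2, \S3]{GP}. Let $B,S,S'$ be finite-dimensional manifolds. If a smooth map $F:B\times S\to S'$ is transverse to a submanifold of $S'$, then so is $F(a,\cdot)$ for almost every $a\in B$.
\end{enumerate}

Given a metric $g$ and a non-constant harmonic function $u\in C^\infty(M)$, we set
$$
\Omega:=\{x\in\mathring M:\nabla u(x)\neq0\},
$$
and we call $\mathscr X$ the space of smooth vector fields with compact support in $\Omega$. Our first lemma is well known (see \cite{Bar,CF} for results and arguments of this kind), and we recall its proof.

\begin{lemma}\label{L_omega}
The open set $\Omega$ is connected and has full measure in $M$.
\end{lemma}

\begin{proof}
Fix a countable atlas of $\mathring M$, and let $x$ be a critical point of $u$ in one of its charts. By (C), the Taylor series of $u-u(x)$ at $x$ has a first non-zero homogeneous term $P$, of degree $d\geq2$, and $\Delta u=0$ gives $g^{ij}(x)\partial_i\partial_jP=0$. Some derivative of $P$ of order $d-2$ is a non-zero quadratic form. It solves the same equation, so its rank is at least $2$. Therefore two derivatives $\partial^\alpha u$, $\partial^\beta u$ of order $d-1$ vanish at $x$ and have independent differentials there. In other words, $x$ belongs to
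$$
\{\partial^\alpha u=\partial^\beta u=0,\ \ \mathrm d(\partial^\alpha u)\wedge \mathrm d(\partial^\beta u)\neq0\}.
$$
These sets form a countable family of submanifolds of codimension $2$. Their union has measure zero, and by (D) any path in $\mathring M$ can be moved off it by an arbitrarily small perturbation. Since $\mathring M$ is connected and $\Omega$ is open, the lemma follows.
\end{proof}

The second lemma provides all the metrics that we need.

\begin{lemma}\label{L_metric}
Let $K\subset\Omega$ be compact. For every $w\in C^\infty(M)$ and every smooth vector field $X$ supported in $K$, both sufficiently small in $C^1$, there is a metric $g'=g[w,X]$ which equals $g$ outside $K$, has the same volume element as $g$, and satisfies
\begin{equation}\label{newgrad}
\nabla_{g'}(u+w)=\nabla(u+w)-X.
\end{equation}
Moreover, $g[w,X]\to g$ in $G$ as $(w,X)\to0$ in $C^\infty$.
\end{lemma}

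\begin{proof}
Set $Z=\nabla(u+w)$ and $Y=Z-X$. For small $w$ and $X$ we have $\langle Y,Z\rangle>0$ in a neighborhood of $K$. There we let $\Pi$ be the orthogonal projection onto $Z^\perp$, and we define an endomorphism of the tangent bundle by
$$
A:=\lambda\,\Pi+\frac{\langle Y,\cdot\rangle}{\langle Y,Z\rangle}\,Y,\qquad \lambda:=\left(\frac{|Z|^2}{\langle Y,Z\rangle}\right)^{\frac1{n-1}}.
$$
(Up to the factor $\lambda$, this is the BFGS update of the identity, familiar from numerical optimization.) It is symmetric and positive definite, and $AZ=Y$. In an orthonormal basis with $e_1=Z/|Z|$ we have $Ae_1=Y/|Z|$ and $Ae_i\in\lambda e_i+\mathbb RY$ for $i\geq2$, so that
$$
\det A=\lambda^{n-1}\frac{\langle Y,Z\rangle}{|Z|^2}=1.
$$
Wherever $X=0$ we have $A=\mathrm{Id}$, so $A$ extends smoothly to $M$ as the identity outside $K$. The metric $g':=\langle A^{-1}\cdot,\cdot\rangle$ has the volume element of $g$, and $\nabla_{g'}=A\nabla$, which gives \eqref{newgrad}. The last assertion is clear from the formula for $A$.
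\end{proof}

Suppose now that $u$ is an eigenfunction with eigenvalue $\sigma>0$, and let $W$ be the vector space of all $w\in C^\infty(M)$ which solve \eqref{adm} for some $X\in\mathscr X$. The next proposition is proved right after the theorem.

\begin{proposition}\label{P_grad}
If $\sigma$ is simple, then $\{\nabla w(x):w\in W\}=T_xM$ for every $x\in M$, boundary points included.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{T_gen}]
The set $G_k$ is open by (A), because simplicity means $\sigma_{k-1}<\sigma_k<\sigma_{k+1}$ and regularity is a $C^2$-open condition. To prove density, let $\mathscr U\subset G$ be open and non-empty. Choose $g\in\mathscr U$ for which the multiplicity $m$ of $\sigma:=\sigma_k(g)$ is as small as possible. We show first that $m=1$, and then that $\mathscr U$ meets $G_k$.

\medskip

\emph{The eigenvalue is simple.} Suppose that $m\geq2$. Let $v_1,\dots,v_m$ be a basis of the eigenspace, orthonormal in $L^2(\partial M)$, and take $u=v_1$. Since $\Omega$ is dense and $v_m$ is not constant, there is $X\in\mathscr X$ with
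\begin{equation}\label{split}
\int_M\langle X,\nabla v_m\rangle\neq0.
\end{equation}
For large $j$ the metric $g_j:=g[0,X/j]$ belongs to $\mathscr U$. Hence $\sigma_k(g_j)$ has multiplicity at least $m$, and it has a normalized eigenfunction $z_j$ orthogonal to $v_1,\dots,v_{m-1}$ in $L^2(\partial M)$. The metrics $g_j$ and $g$ induce the same measures on $M$ and on $\partial M$. Green's formula for $g_j$, identity \eqref{newgrad} and Green's formula for $g$ give
$$
\sigma_k(g_j)\int_{\partial M}uz_j=\int_M\mathrm dz_j(\nabla_{g_j}u)=\int_M\mathrm dz_j\Big(\nabla u-\frac Xj\Big)=\sigma\int_{\partial M}uz_j-\frac1j\int_M\langle X,\nabla z_j\rangle .
$$
The boundary integrals vanish, so $\int_M\langle X,\nabla z_j\rangle=0$. By (A) and the orthogonality conditions, a subsequence of $z_j$ converges to $\pm v_m$ in $C^2$. This contradicts \eqref{split}, and so $m=1$.

\medskip

\emph{The eigenfunction can be made regular.} Let $u$ be an eigenfunction for $\sigma$. By Proposition \ref{P_grad} and the compactness of $M$, there are $w_1,\dots,w_N\in W$ whose gradients span $T_xM$ at every $x\in M$. Let $X_1,\dots,X_N\in\mathscr X$ be corresponding fields in \eqref{adm}, and for $a\in\mathbb R^N$ set
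$$
w_a:=\sum_{i=1}^Na_iw_i,\qquad X_a:=\sum_{i=1}^Na_iX_i,\qquad u_a:=u+w_a .
$$
Consider the three sections
$$
\nabla u_a\ \text{ of }\ T\mathring M,\qquad \bar\nabla u_a\ \text{ of }\ T\partial M,\qquad (\nabla u_a)|_{\partial M}\ \text{ of }\ TM|_{\partial M}.
$$
For each of them, and at each point, the derivative with respect to $a$ maps onto the fiber. By (D), for almost every $a$ all three are transverse to the zero section. For the first two, this means conditions $i)$ and $ii)$ of Definition \ref{regular}. The third bundle has rank $n$ over a base of dimension $n-1$, so a transverse section has no zeros, which is $iii)$. Hence $u_a$ is regular for almost every $a$.

For small $a$, let $g_a:=g[w_a,X_a]$, where $K$ is the union of the supports of the $X_i$. The divergence depends only on the volume element, so \eqref{newgrad} and \eqref{adm} give
$$
\Delta_{g_a}u_a=\dive(\nabla u_a-X_a)=\Delta w_a-\dive X_a=0 .
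$$
Moreover $g_a=g$ near $\partial M$, and $\partial_\nu u_a=\sigma u_a$. Thus $u_a$ is a Steklov eigenfunction of $g_a$ with eigenvalue $\sigma$. If $a$ is small enough, then $g_a\in\mathscr U$ and, by (A), $\sigma_{k-1}(g_a)<\sigma<\sigma_{k+1}(g_a)$. Hence $\sigma=\sigma_k(g_a)$, and this eigenvalue is simple. Choosing such an $a$ with $u_a$ regular, we obtain $g_a\in\mathscr U\cap G_k$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P_grad}]
Given $V\in T_xM$, we first pick any $\varphi\in C^\infty(M)$ such that
$$
\nabla\varphi(x)=V,\qquad \partial_\nu\varphi=\sigma\varphi\ \text{ on }\partial M,\qquad\int_{\partial M}\varphi=0 .
$$
If $x\in\mathring M$, we can take $\varphi$ with compact support in $\mathring M$. If $x\in\partial M$, we take $h\in C^\infty(\partial M)$ with zero mean and $\bar\nabla h(x)+\sigma h(x)\nu=V$, which is possible as $\sigma>0$ and $n\geq2$, and we extend it to $M$ with normal derivative $\sigma h$. By Green's formula, $f:=\Delta\varphi$ satisfies
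$$
\int_Mf=0,\qquad\int_Mfu=0 .
$$

Fix $p\in(n,\infty)$, with conjugate exponent $p'$. If $\psi\in L^{p'}(M)$ and $\int_M\psi\dive X=0$ for all $X\in\mathscr X$, then the distributional gradient of $\psi$ vanishes in $\Omega$. By Lemma \ref{L_omega}, $\psi$ is constant almost everywhere in $M$, whence $\int_M\psi f=0$. The Hahn--Banach Theorem thus gives $X_j\in\mathscr X$ with
$$
\dive X_j\to f\quad\text{in }L^p(M).
$$
In particular $\int_Mu\dive X_j\to0$. Fix $X_*\in\mathscr X$ with $\int_Mu\dive X_*=-\int_M\langle\nabla u,X_*\rangle\neq0$. Subtracting from $X_j$ a multiple of $X_*$ which tends to zero, we may assume that $\int_Mu\dive X_j=0$ for all $j$.

By (B) there are smooth functions $r_j$ with $\Delta r_j=\dive X_j-f$, $\partial_\nu r_j=\sigma r_j$ and $r_j\to0$ in $C^1(M)$. Then $\varphi+r_j\in W$ and $\nabla(\varphi+r_j)(x)\to V$. The set $\{\nabla w(x):w\in W\}$ is a linear subspace of $T_xM$, hence closed, and so it contains $V$.
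\end{proof}

We close with two by-products of the argument.

\begin{remark}
The metrics of Lemma \ref{L_metric} have the volume element of $g$ and agree with $g$ near $\partial M$. Therefore Theorems \ref{T_main} and \ref{T_gen} remain true, with the same proof, if $G$ is replaced by its closed subset of metrics having the same volume element as a given metric, and the same Taylor expansion along $\partial M$.
\end{remark}

\begin{remark}
The generic absence of interior singular zeros, also stated in \cite[Appendix A]{BPP}, follows as well. Let $g\in G_k$, and let $x_1,\dots,x_\ell$ be the critical points of the eigenfunction $u$. The proof of Proposition \ref{P_grad}, applied to $\varphi\in C_c^\infty(\mathring M)$ with $\varphi(x_i)=1$ for all $i$, gives a solution $(w,X)$ of \eqref{adm} with $w(x_i)\neq0$ for all $i$. The eigenfunction $u+tw$ of $g[tw,tX]$ has critical values $u(x_i)+tw(x_i)+O(t^2)$, and these are non-zero for small $t\neq0$. So the property is dense in $G_k$, and it is open by (A).
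\end{remark}

\end{document}
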